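\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\mac}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Growth of the last Hilbert coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification:} Primary 13D40, Secondary 13A30.
{\it Key words and phrases:} Hilbert coefficient, good filtration, Macaulay constant, Castelnuovo-Mumford regularity.}

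\begin{abstract}
Let $M$ be a module of dimension $s+t$ and depth $t$ over a Noetherian local ring. We show that if its Hilbert coefficients $e_0,\dots,e_s$ are at most $\xi$ in absolute value, then $|e_j|<(\xi+1)^{2^j}$ for all $j>s$. This answers a question of Dung and Hoa. The exponent $2^j$ is optimal as a function of $j$, and the possible values of $e_{s+1}$ are determined exactly. For rings containing a field, the best exponent for $e_{s+k}$ is $2^s(k+1)$ if $k\le2$, and lies between $2^s3^{k/3-1}$ and $2^{s+1}3^{(k-1)/2}$ for all $k$. In particular, doubly exponential growth occurs even for Cohen-Macaulay rings.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(A,\mm)$ be a Noetherian local ring, $I$ an $\mm$-primary ideal and $M\neq0$ a finitely generated $A$-module of dimension $d$. The Hilbert coefficients $e_i=e_i(I,M)$ are the integers for which
$$\ell(M/I^{n+1}M)=\sum_{i=0}^d(-1)^ie_i\binom{n+d-i}{d-i}\qquad(n\gg0).$$

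For Cohen-Macaulay modules these numbers are controlled by the multiplicity. One has $0\le e_1\le\binom{e_0}2$ (see \cite{No,KM}), and upper bounds for $e_2$ are given in \cite{DEH}. By work of Srinivas and Trivedi \cite{ST,Tr}, every $|e_j|$ is bounded in terms of $e_0$ and $d$. The explicit bounds in \cite{RTV,DH1} have exponents of order $j!$.

Dung and Hoa extended this to modules of any depth $t\geq1$. Put $s=d-t$ and $\xi_i=\max\{e_0,|e_1|,\dots,|e_i|\}$. Their main result \cite[Theorem 2.4]{DH2} gives
$$|e_j|\le(\xi_s+1)^{3j(s+1)j!}\qquad(s<j\le d).$$
Later, for $M=A$ and $A/I$ equicharacteristic, they proved the one-sided inequality $(-1)^{j-1}e_j<(\xi_{j-1}+1)^{2^j}$, which involves all preceding coefficients \cite[Corollary 2.3]{DH3}. In the same setting they asked whether
$$|e_j|<(\xi_s+1)^{2^j}\qquad(s<j\le d),$$
and whether the regularity of the associated graded ring is less than $(\xi_s+1)^{2^d}$ \cite[Question 2.4]{DH3}.

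We prove both inequalities, for all modules and in every characteristic (Corollary \ref{adic}). We also find all possible sequences $e_0,\dots,e_{s+1}$ (Theorem \ref{range}). The exponent $2^j$ cannot be lowered when $j=s+1$, so it is the best one that depends on $j$ alone.

What is the best exponent when both $s$ and $j=s+k$ are given? Define
$$\sigma_0=1,\qquad \sigma_1=2,\qquad \sigma_{k+2}=3\sigma_k .$$
For rings containing a field we show that it lies between
$$2^s\max\{k+1,\ 3^{k/3-1}\}\qquad\text{and}\qquad 2^s\sigma_k$$
(Theorems \ref{equi} and \ref{lower}). The two numbers agree for $k=1,2$. For $k\geq3$ we do not determine the exact value, but we see that it grows exponentially in $k$, with base between $\sqrt[3]3$ and $\sqrt3$. The exponential lower bound holds already for maximal ideals of Cohen-Macaulay rings (Corollary \ref{CMring}).

As in \cite{DH2}, the upper bounds are proved for good filtrations. In Section 1 we replace the Hilbert coefficients by Macaulay constants, following \cite{Bl,DH3}, and show that positive depth bounds each of the last constants by the two before it. Section 2 translates this back to Hilbert coefficients. In Section 3 we express the last coefficients through a torsion-free graded module in $t$ variables, and then remove the variables two at a time. The examples are in Section 4.

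\section{Macaulay constants and Castelnuovo-Mumford regularity}

We may assume that $K=A/\mm$ is infinite. Let $\MM:M=M_0\supseteq M_1\supseteq\cdots$ be a good $I$-filtration. This means that $IM_n\subseteq M_{n+1}$ for all $n$, with equality for large $n$. The least $n_0\geq 0$ such that equality holds for all $n\ge n_0$ is denoted by $r(\MM)$. It is $0$ for the $I$-adic filtration. The module $G=G(\MM)=\bigoplus M_n/M_{n+1}$ over $G_I(A)$ is generated in degrees at most $r(\MM)$. The filtration induced on $M/N$ is written $\MM/N$.

For a graded module $E$ let $H_E=\sum\ell(E_n)z^n$. The regularity $\reg E$ is the supremum of the numbers $n+i$ such that the $i$-th local cohomology of $E$, with support in the irrelevant ideal, is nonzero in degree $n$. Allowing only $i\geq1$ gives $\reg^1E$. The symbol $\preceq$ denotes coefficientwise inequality of series. For a Laurent polynomial $Q$ we put $[Q]_i=Q^{(i)}(1)/i!$. Then $Q_\MM=(1-z)^dH_G$ is a polynomial, and the Hilbert coefficients of $\MM$ are $e_i=e_i(\MM)=[Q_\MM]_i$ for $0\le i\le d$.

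We use the following facts from \cite[Section 1.2 and Proposition 1.2]{RV}. If $\depth M>0$ and $x\in I$ is $\MM$-superficial, then $x$ is $M$-regular and $e_i(\MM/xM)=e_i(\MM)$ for $i<d$. Also $r(\MM/xM)\le r(\MM)$.

Fix an integer $r\geq r(\MM)$. Put $b_{-1}=r$, and define the {\it Macaulay constants} $b_0,\dots,b_d$ by
\begin{equation}\label{defb}
e_j=\sum_{i=0}^j(-1)^iT_{i,j},\qquad\text{where}\quad T_{i,j}=\binom{b_i}{j-i+1}-\binom{b_{i-1}}{j-i+1}.
\end{equation}
Since $T_{j,j}=b_j-b_{j-1}$, the integer $b_j$ is determined by $r,e_0,\dots,e_j$. For instance, $b_0=r+e_0$. When $b_{-1}\le\dots\le b_j$ we set
$$\varphi_i=\sum_{b_{i-1}\le b<b_i}z^b,\qquad \Phi_j=\sum_{i=0}^j(1-z)^i\varphi_i,\qquad\Phi_{-1}=0 .$$
We have $[(1-z)^i\varphi_i]_m=(-1)^iT_{i,m}$ for $m\geq i$. Hence the equations defining $b_0,\dots,b_j$ say that $Q_\MM\equiv\Phi_j$ modulo $(1-z)^{j+1}$.

For a possibly empty sequence of integers $\ba=(a_0\geq\dots\geq a_{g-1}\geq0)$ and for $\nu\geq\max\{g,1\}$, put
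$$\mac{\ba}{\nu}=\sum_{\lambda=0}^{g-1}\binom{\nu-\lambda+a_\lambda}{a_\lambda}.$$
Order such sequences lexicographically, a proper initial segment being smaller. Then $\ba\mapsto\mac\ba\nu$ is an increasing bijection from the sequences of length at most $\nu$ to the nonnegative integers; this is the Macaulay representation. Let $\ba-k$ be obtained by subtracting $k$ from each entry and deleting the negative entries. The theorems of Macaulay, Green and Gotzmann read as follows.

\begin{Lemma}[{\cite[Theorems 4.2.10, 4.2.12, 4.3.2]{BH}}]\label{classical}
Let $B$ be a standard graded $K$-algebra.

{\rm(i)} If $\dim_K B_\nu\le\mac\ba\nu$, then $\dim_K B_m\le\mac\ba m$ for all $m\geq\nu$.

{\rm(ii)} If $\dim_K B_\nu\le\mac\ba\nu$, then $\dim_K(B/lB)_\nu\le\mac{\ba-1}\nu$ for a general linear form $l$.

{\rm(iii)} There is a sequence $\ba$ such that $\dim_K B_\nu=\mac\ba\nu$ for $\nu\gg0$. If $g$ is its length, then $\reg^1B<g$.
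\end{Lemma}

To apply these theorems we attach an algebra to $G$. The module $G_{\geq r}$ is generated by $G_r$. The terms of a composition series of $G_r$ therefore generate a finite filtration of $G_{\geq r}$ with factors $R_i(-r)$, where the $R_i$ are graded quotient rings of $G_I(A)/\mm G_I(A)$. Let
\begin{equation}\label{defB}
B=K\oplus\bigoplus_i(R_i)_+
\end{equation}
be their fiber product over $K$. It is a standard graded $K$-algebra, and $\dim_KB_\nu=\ell(G_{r+\nu})$ for $\nu\geq1$.

The next lemma is a form of the Macaulay and Gotzmann theorems for modules; see \cite{Bl,De,Na} for related versions.

\begin{Lemma}\label{dec}
We have $r<b_0\le\dots\le b_d$ and
$$H_G=\frac{\Phi_{d-1}}{(1-z)^d}+q,$$
where $q\succeq0$ is a polynomial with $q(1)=b_d-b_{d-1}$ and $\deg q<b_d$. If $d\geq1$, then $\reg^1G<b_{d-1}$.
\end{Lemma}

\begin{proof}
If $d=0$, take $q=H_G$. The degree bound holds because $G_n=0$ implies $G_{n+1}=0$ for $n\geq r$.

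Let $d\geq1$, and let $\ba$ and $g$ be given by Lemma \ref{classical}(iii) for the algebra (\ref{defB}). Then $a_0=d-1$, and
$$q:=H_G-\sum_{\lambda=0}^{g-1}\frac{z^{r+\lambda}}{(1-z)^{a_\lambda+1}}$$
is a polynomial. Multiply by $(1-z)^d$ and compare with (\ref{defb}). This gives $b_i=r+\#\{\lambda\mid a_\lambda\geq d-1-i\}$ for $i<d$. So the sum above is $\Phi_{d-1}/(1-z)^d$, and we have $b_{d-1}=r+g$ and $q(1)=b_d-b_{d-1}$.

The coefficients $q_n$ with $n\le r$ are nonnegative, as $G_r\neq0$. Suppose $q_{r+\nu}<0$ with $\nu\geq1$. If $\nu<g$, then $\dim_K B_\nu\le\mac{a_0,\dots,a_{\nu-1}}\nu$. If $\nu\geq g$, then $\dim_K B_\nu<\mac\ba\nu$. In both cases $\dim_K B_\nu\le\mac{\ba'}\nu$ for some $\ba'<\ba$. By Lemma \ref{classical}(i), $\dim_K B_m\le\mac{\ba'}m<\mac\ba m$ for $m\gg0$, a contradiction. Thus $q\succeq0$. By Lemma \ref{classical}(i) again, if $q_n=0$ for some $n\geq r+g$, then all later coefficients vanish. Hence $\deg q<r+g+q(1)=b_d$.

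Finally, $(\prod R_i)/B$ and $G/G_{\geq r}$ have finite length. Therefore
$$\reg^1G\le\reg^1G_{\geq r}\le r+\max_i\reg^1R_i\le r+\reg^1B<r+g.\qedhere$$
\end{proof}

From now on $t$ is an integer with $1\le t\le\depth M$, and
$$s=d-t,\qquad\omega=\max\{e_0,|e_1|,\dots,|e_s|\}+r+1 .$$
Lemma \ref{dec} bounds $H_G$ from below. The depth gives a bound from above.

\begin{Lemma}\label{upper}
For $1\le k\le t$,
$$H_G\preceq\frac{\Phi_{d-k-1}}{(1-z)^d}+\frac{b_{d-k}-b_{d-k-1}}{(1-z)^k}.$$
\end{Lemma}

\begin{proof}
For $x\in I$, the exact sequence
$$M/M_n\xrightarrow{\ x\ }M/M_{n+1}\longrightarrow M/(M_{n+1}+xM)\longrightarrow0$$
shows that $H_G\preceq H_{G(\MM/xM)}/(1-z)$. Let $\bar\MM$ be the quotient of $\MM$ by a superficial sequence of length $k$. Then $H_G\preceq H_{G(\bar\MM)}/(1-z)^k$, and the Macaulay constants of $\bar\MM$ are $b_0,\dots,b_{d-k}$. Now apply Lemma \ref{dec} to $\bar\MM$. Its polynomial $\bar q\succeq0$ satisfies $\bar q/(1-z)^k\preceq\bar q(1)/(1-z)^k$, which gives the claim.
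\end{proof}

\begin{Proposition}\label{key}
For $s<j\le d$ we have $0\le T_{j,j}\le T_{j-1,j}$, that is,
$$0\le b_j-b_{j-1}\le\binom{b_{j-1}}2-\binom{b_{j-2}}2 .$$
\end{Proposition}

\begin{proof}
After factoring out $d-j<t$ superficial elements we may assume that $j=d$. By Lemma \ref{dec},
$$H_G=\frac{\Phi_{d-2}}{(1-z)^d}+\frac{\varphi_{d-1}}{1-z}+q .$$
Comparison with the case $k=1$ of Lemma \ref{upper} yields
$$0\preceq q\preceq\sum_{b_{d-2}\le b<b_{d-1}}\frac{1-z^b}{1-z}.$$
These are polynomials, and we evaluate them at $z=1$.
\end{proof}

For $j\le s$, the computation in the next proof is that of \cite[Theorem 2.1]{DH3}.

\begin{Lemma}\label{size}
$b_j\le\omega^{2^j}$ for $0\le j\le d$.
\end{Lemma}

\begin{proof}
Note that $\omega\geq2$ and $b_0\le\omega-1$. If the claim holds for $b_i$, then for all $m\geq i$,
\begin{equation}\label{Tbound}
0\le T_{i,m}\le\frac{\omega^{2^i(m-i+1)}}{(m-i+1)!}\le\frac{\omega^{2^m}}{(m-i+1)!}.
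\end{equation}
We use induction on $j$. If $j>s$, Proposition \ref{key} gives $b_j\le\binom{b_{j-1}+1}2\le b_{j-1}^2$. If $1\le j\le s$, then by (\ref{defb}),
$$b_j\le b_{j-1}+|e_j|+T_{j-1,j}+T_{j-3,j}+\cdots .$$
For $j=1$ this is at most $\binom\omega2+\omega\le\omega^2$. For $j\geq2$ it is at most
$$\omega^{2^j}\Big(\frac14+\frac18+\frac1{2!}+\frac1{4!}+\cdots\Big)<\omega^{2^j}.\qedhere$$
\end{proof}

We can now replace the exponent $2(s+1)d!$ in the regularity bound of \cite{DH2} by $2^{d-1}$.

\begin{Theorem}\label{regthm}
$\reg G(\MM)<\omega^{2^{d-1}}$.
\end{Theorem}

\begin{proof}
Since $\depth M>0$, we have $\reg G=\reg^1G$ by \cite[Lemma 1.8]{DH1}. Apply Lemmas \ref{dec} and \ref{size}.
\end{proof}

\section{Inequalities between Hilbert coefficients}

We keep the above notation. The first main result needs no assumption on the ring.

\begin{Theorem}\label{main}
Let $s<j\le d$ and $\theta_j=\sum_{i=0}^{j-2}(-1)^{j-1-i}T_{i,j}$. Then
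$$\theta_j\le(-1)^{j-1}e_j(\MM)\le\theta_j+T_{j-1,j}.$$
In particular,
$$|e_j(\MM)|<\omega^{2^j}.$$
\end{Theorem}

\begin{proof}
By (\ref{defb}), $(-1)^{j-1}e_j=\theta_j+T_{j-1,j}-T_{j,j}$. So the first statement is Proposition \ref{key}. Together with (\ref{Tbound}) it gives
$$|e_j|\le\sum_{i<j}T_{i,j}\le\omega^{2^j}\sum_{m\geq2}\frac1{m!}<\omega^{2^j}.\qedhere$$
\end{proof}

Taking $r=0$ answers both parts of \cite[Question 2.4]{DH3}. (In depth zero only the regularity is in question, and that case is \cite[Theorem 2.2]{DH3}.)

\begin{Corollary}\label{adic}
Let $\depth M=t\geq1$ and $\xi=\max\{|e_i(I,M)|\mid i\le d-t\}$. Then $\reg G_I(M)<(\xi+1)^{2^{d-1}}$, and $|e_j(I,M)|<(\xi+1)^{2^j}$ for $d-t<j\le d$.
\end{Corollary}

For $j=s+1$, every integer allowed by the first statement of Theorem \ref{main} occurs. The examples are built from lex-segment ideals. Let $s\geq0$, $t\geq1$ and $0\le r=b_{-1}<b_0\le\dots\le b_s$ be given. In the local ring $(S,\mm)$, where $S=K[[y_0,\dots,y_s,x_1,\dots,x_t]]$, put $\mu_i=\prod_{l<i}y_l^{b_l-b_{l-1}}$. Let
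\begin{equation}\label{lex}
L=L(b_0,\dots,b_s)=S/(y_0\mu_1,\dots,y_{s-1}\mu_s,\mu_{s+1}).
\end{equation}
The monomials $\mu_iy_i^a$ with $0\le i\le s$ and $0\le a<b_i-b_{i-1}$ generate a descending chain of ideals of $L$. The corresponding factors are $S/(y_0,\dots,y_i)$. Hence $\dim L=s+t$ and $\depth L\geq t$, with equality if $b_s>b_{s-1}$. The same chain shows that the filtration $L_n=\mm^{n-r}L$ has $Q=\Phi_s$. Here and below, $\mm^i=S$ for $i\le0$.

\begin{Theorem}\label{range}
Let $r,s\geq0$ and $t\geq1$. Given integers $e_0,\dots,e_{s+1}$, define $b_0,\dots,b_{s+1}$ by {\rm(\ref{defb})}. The following are equivalent.

{\rm(i)} The integers $e_0,\dots,e_{s+1}$ are the first Hilbert coefficients of a good filtration $\MM$ with $r(\MM)\le r$ on a module of dimension $s+t$ and depth at least $t$.

{\rm(ii)} $r<b_0\le\dots\le b_s\le b_{s+1}\le b_s+\binom{b_s}2-\binom{b_{s-1}}2$.
\end{Theorem}

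\begin{proof}
Lemma \ref{dec} and Proposition \ref{key} show that (i) implies (ii). Assume (ii). If $b_s=b_{s-1}$, then $b_{s+1}=b_s$ and we take the ring (\ref{lex}). Otherwise we can write
$$b_{s+1}-b_s=c+\sum_{\beta<b<b_s}b,\qquad\text{with } b_{s-1}\le\beta<b_s\text{ and }0\le c\le\beta .$$
Let $L=L(b_0,\dots,b_{s-1},\beta+1)$ and $\mu=\mu_sy_s^{\beta-b_{s-1}}\in L_\beta$. Then $\mu L$ is the last nonzero ideal of the above chain, and it is isomorphic to $S_0=S/(y_0,\dots,y_s)$. Adjoin a generator $\epsilon$ and put
$$L'=(L\oplus S_0\epsilon)/S(\mu-x_1^c\epsilon),\qquad L'_n=L_n+\mm^n\epsilon .$$
The exact sequence $0\to S_0\epsilon\to L'\to L/\mu L\to0$ gives $\depth L'\geq t$. Moreover $L\subseteq L'$ and $L'/L\cong S_0/(x_1^c)$, with the $\mm$-adic filtration on this quotient. Since $c\le\beta$, we have $L'_n\cap L=L_n+\mm^{n-c}\mu=L_n$. So passing from $L$ to $L'$ adds $(1-z^c)/(1-z)^t$ to the Hilbert series.

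Let $M=L'\oplus S_0^{\,b_s-\beta-1}$, with the $\mm$-adic filtration on the second summand. Then $r(\MM)\le r$ and
$$Q_\MM=\Phi_s+(1-z)^s\Big(1-z^c+\sum_{\beta<b<b_s}(1-z^b)\Big).$$
Modulo $(1-z)^{s+2}$ this is $\Phi_s+(b_{s+1}-b_s)(1-z)^{s+1}\equiv\Phi_{s+1}$, as required.
\end{proof}

For $s=r=0$, condition (ii) is $e_0>0$ and $0\le e_1\le\binom{e_0}2$. For $t=1$, the theorem lists the Hilbert-Samuel polynomials of all modules of positive depth.

\section{The equicharacteristic case}

In this section $A$ contains a field. Completion and extension of a coefficient field preserve lengths and depth. So we may assume that $A$ is complete and has an uncountable coefficient field $K$.

The first lemma extends to arbitrary depth a bound of Eakin-Sathaye type for reduction numbers. The idea of deducing such bounds from Green's theorem is due to Caviglia \cite{Ca}.

\begin{Lemma}\label{green}
Let $\rho=t2^tb_s$. There is an $\MM$-superficial sequence $x=x_1,\dots,x_t$, with initial forms $x^*$, such that the natural surjection
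$$G/x^*G\longrightarrow\bar G:=G(\MM/xM)$$
is bijective in all degrees $n\geq\rho$.
\end{Lemma}

\begin{proof}
Take for the $x_i$ linear combinations over $K$ of fixed generators of $I$. Their images can be any $t$ linear forms of a given ring $R_i$ in (\ref{defB}). For each $i$ and $\nu$, the number $\dim_K(R_i/xR_i)_\nu$ is minimal on a nonempty open set of coefficients. As $K$ is uncountable, we can choose $x_1,\dots,x_t$ one after another so that the sequence is superficial and all these minima are attained. If $l$ is any sequence of $t$ linear forms of $B$, then $(B/lB)_\nu$ maps onto $\bigoplus_i(R_i/lR_i)_\nu$ for $\nu\geq1$. Hence
\begin{equation}\label{compare}
\ell\big((G/x^*G)_{r+\nu}\big)\le\sum_i\dim_K(R_i/xR_i)_\nu\le\dim_K(B/lB)_\nu .
\end{equation}

Let $\ba$ be the sequence in which $d-1-i$ occurs $b_i-b_{i-1}$ times, for $0\le i<s$. Its length is $g=b_{s-1}-r$ and its entries are at least $t$. Let $n\geq\rho$ and $\nu=n-r$. Then $\nu-g\geq n/2$, so
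$$\binom{\nu-g+t}t>\frac n{t2^t}\binom{n+t-1}{t-1}\geq b_s\binom{n+t-1}{t-1}.$$
By Lemma \ref{upper} with $k=t$,
$$\dim_KB_\nu\le\mac\ba\nu+b_s\binom{n+t-1}{t-1}<\mac{\ba,t}\nu .$$
The middle number is therefore $\mac{\ba,\ba'}\nu$ for some $\ba'$ whose entries are less than $t$. Applying Lemma \ref{classical}(ii) $t$ times, we find $l$ with $\dim_K(B/lB)_\nu\le\mac{\ba-t}\nu$. This last number is the coefficient of $z^n$ in $\Phi_{s-1}/(1-z)^s$. It is at most $\ell(\bar G_n)$ by Lemma \ref{dec} for $\MM/xM$. Now use (\ref{compare}).
\end{proof}

We say that a finitely generated graded module $W$ over a standard graded polynomial ring is {\it of type $(R,D)$}, where $R,D\geq1$, if
\begin{itemize}
\item $\rank W\le R$ and $W$ is generated in degrees at most $D$;
\item $W$ is a graded submodule of a free module with a basis in nonnegative degrees.
\end{itemize}

\begin{Lemma}\label{W}
With $x$ and $\bar G$ as above, there is a module $W$ over $P=K[X_1,\dots,X_t]$, of type $(R,\rho)$ for some $R$, such that
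$$(1-z)H_W=\frac{H_{\bar G}}{(1-z)^t}-H_G .$$
\end{Lemma}

\begin{proof}
Choose elements $v_\alpha\in M_{\delta_\alpha}$ whose classes, taken in degree $\delta_\alpha$, form a $K$-basis of $\bar G$. The map
$$\prod_\alpha K[[X_1,\dots,X_t]]\longrightarrow M,\qquad(f_\alpha)\mapsto\sum f_\alpha(x)v_\alpha,$$
is well defined and is bijective modulo $(x)$, since $M$ and $M/xM$ are complete. As $x$ is $M$-regular, it is bijective on the $(x)$-adic associated graded modules. By completeness it is bijective. Thus every element of $M$ is a unique, possibly infinite, $K$-linear combination of the elements $x^\mu v_\alpha$.

Let $M'_n\subseteq M_n$ consist of the combinations that involve only terms with $|\mu|+\delta_\alpha\geq n$. Put
$$W=\bigoplus_{n\geq0}M_{n+1}/M'_{n+1}\ \subseteq\ V=\bigoplus_{n\geq0}M/M'_{n+1}.$$
These are graded $P$-modules, with $X_i$ acting as $x_i$. The module $V$ is free, a basis being given by the classes of $v_\alpha$ in $V_n$ for all $\alpha$ and all $n\geq\delta_\alpha$. Hence $H_V=H_{\bar G}/(1-z)^{t+1}$. Since $H_{V/W}=H_G/(1-z)$, the formula for $H_W$ follows.

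By Lemma \ref{green}, for every $n\geq\rho$,
$$M_n=\sum_ix_iM_{n-1}+\sum_{\delta_\alpha=n}Kv_\alpha+M_{n+1}.$$
Iterating and passing to the limit gives $M_n=\sum_ix_iM_{n-1}+M'_n$ for $n\geq\rho$. So $W$ is generated in degrees at most $\rho$. Its graded components are finite dimensional, so it is finitely generated.
\end{proof}

The next lemma removes two variables at the cost of a third power. The resulting base $\sqrt3$ is the one in Lazard's degree bound for syzygies \cite{La}.

\begin{Lemma}\label{bourbaki}
Let $W$ be of type $(R,D)$ over $P=K[X_1,\dots,X_n]$, and let $w=(1-z)^nH_W$. Then
$$[w]_i=O\big((RD)^{\sigma_{i-1}}\big)\qquad(1\le i\le n-1),$$
where the implied constant depends only on $n$.
\end{Lemma}

\begin{proof}
We use induction on $n$. We may assume that $n\geq2$, $W\ne0$ and $R=\rank W$. Put $N=RD$. Since $W$ is torsion-free and generated in degrees at most $D$, the graded Bourbaki theorem \cite[Theorem 2.1]{HKS} gives an exact sequence
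$$0\longrightarrow P(-D)^{R-1}\longrightarrow W\longrightarrow J(c)\longrightarrow0,$$
where $c\in\mathbb Z$ and $J$ is either $P$ or a homogeneous ideal of height at least $2$. (For $R=1$ this follows from factoriality.) Hence $[w]_1=(R-1)D-c$.

Projection onto $R$ suitable coordinates embeds $W$ in a free module of rank $R$ with a basis in nonnegative degrees. So $H_W\preceq R/(1-z)^n$, and therefore $[w]_1\geq0$. The ideal $J\neq0$ is generated in degrees at most $D+c$, and we obtain $0\le D+c\le N$. In particular $|c|\le N$, and $J$ contains a regular sequence $f,g$ of forms of degree $N$.

Let $P'\subseteq P$ be generated by $n-2$ general linear forms. Then $P/(f,g)$ is a free $P'$-module of rank $N^2$ with a basis in degrees $0,\dots,2N-2$. Thus $W'=J/(f,g)$ is of type $(N^2,3N)$ over $P'$. Put $w'=(1-z)^{n-2}H_{W'}$. We have $[w']_0=\rank W'\le N^2$ and $3\sigma_{l-1}=\sigma_{l+1}$. So by induction
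$$[w']_l=O(N^{\sigma_{l+1}})\qquad(0\le l\le n-3).$$
Additivity of Hilbert series gives
$$w=(R-1)z^D+z^{-c}(2z^N-z^{2N})+z^{-c}(1-z)^2w' .$$
Hence, for $1\le i\le n-1$,
$$[w]_i=O\Big(N^i+\sum_{l=0}^{i-2}N^{\,i-2-l+\sigma_{l+1}}\Big).$$
The $\sigma_l$ are strictly increasing positive integers, so every exponent here is at most $\sigma_{i-1}$.
\end{proof}

Here is the second main result. Its exponent is smaller than $2^{s+k}$ whenever $k\geq2$.

\begin{Theorem}\label{equi}
Assume that $A$ contains a field, and let $1\le k\le t$. There is a constant $C$, depending only on $s$ and $k$, such that
$$|e_{s+k}(\MM)|\le C\,\omega^{2^s\sigma_k}.$$
\end{Theorem}

\begin{proof}
For $k=1$ this follows from Theorem \ref{main}. Let $k\geq2$. After factoring out $t-k$ superficial elements we may assume that $t=k$. Put $\Omega=\omega^{2^s}$, so that $b_s\le\Omega$. In the notation of Lemma \ref{W}, let $\bar Q=(1-z)^sH_{\bar G}$ and $w=(1-z)^kH_W$. Then $Q_\MM=\bar Q-(1-z)^{s+1}w$, and so
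\begin{equation}\label{ew}
e_{s+i}=[\bar Q]_{s+i}+(-1)^s[w]_{i-1}\qquad(1\le i\le k).
\end{equation}
By Lemma \ref{dec}, $\bar Q=\Phi_{s-1}+(1-z)^s\bar q$, where $\bar q\succeq0$, $\bar q(1)\le\Omega$ and $\deg\bar q<\Omega$. Since $2^l(s+i-l+1)\le2^s(i+1)$ for $l\le s$, we get from (\ref{Tbound}) that
$$|[\bar Q]_{s+i}|\le\sum_{l<s}T_{l,s+i}+[\bar q]_i\le(s+1)\Omega^{i+1}.$$
Theorem \ref{main} gives $|e_{s+1}|<\Omega^2$. So the case $i=1$ of (\ref{ew}) shows that $\rank W=[w]_0\le(s+2)\Omega^2$. Thus $W$ is of type $((s+2)\Omega^2,k2^k\Omega)$, and Lemma \ref{bourbaki} yields
$$[w]_{k-1}=O(\Omega^{3\sigma_{k-2}})=O(\Omega^{\sigma_k}).$$
As $k+1\le\sigma_k$, the case $i=k$ of (\ref{ew}) completes the proof.
\end{proof}

\section{Examples with large Hilbert coefficients}

Here $K$ is any infinite field, all filtrations are $\mm$-adic, and $r=0$.

We first construct modules which have relations of small degree but contain very long submodules of finite length. The principle of spending a few variables to raise an exponent to a power goes back to Mayr and Meyer \cite{MM}. Yap \cite{Ya} squares with two variables; see also the examples of Chardin and Fall \cite{CF}. We cube with three.

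A {\it template} in $n$ variables is a matrix $\Theta$ over $K[y_1,\dots,y_n,Y_1,\dots,Y_n]$. For $N\geq1$, let $E_\Theta(N)$ be the $K[y_1,\dots,y_n]$-module presented by $\Theta$ after the substitution $Y_i=y_i^N$.

\begin{Lemma}\label{cube}
For every template $\Theta$ in $n$ variables there is a template $\Theta'$ in $n+3$ variables with the following property. For all $N\geq1$ the module $E_\Theta(N^3)$, with the new variables acting as zero, embeds in $E_{\Theta'}(N)$.
\end{Lemma}

\begin{proof}
Adding a generator $\alpha$ together with a relation $\alpha=Y_i\beta$, where $\beta$ is an old generator, does not change the modules $E_\Theta(N)$. So we may assume that every relation involving some $Y_i$ has this form. Call these relations special.

Let $S=K[y_1,\dots,y_n]$, $S'=S[u,v,w]$ and
$$\Gamma_i=S'/(v-y_i^Nu,\ \ u^Nw-uv^N,\ \ u^{2N+1}).$$
In $\Gamma_i$ we have $u^Nw=y_i^{N^2}u^{N+1}$. It follows that $u,v,w$ annihilate $u^{2N}$, and that
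\begin{equation}\label{power}
u^Nw^N=y_i^{N^3}u^{2N}.
\end{equation}
There is an $S[u]$-algebra map $\Gamma_i\to S[u]/(u^{2N+1})$ with $v\mapsto y_i^Nu$ and $w\mapsto y_i^{N^2}u$. It shows that the $S'$-linear map $S=S'/(u,v,w)\to\Gamma_i$, $1\mapsto u^{2N}$, is injective.

For each special relation $\alpha=Y_i\beta$ take a copy $\Gamma_i\gamma$ of $\Gamma_i$, and glue it to $E_\Theta(N^3)$ by the relation $\beta=u^{2N}\gamma$. The resulting $S'$-module $E'$ is a pushout along an injective map, so it contains $E_\Theta(N^3)$. By (\ref{power}), in the presentation of $E'$ we may replace $\alpha=y_i^{N^3}\beta$ by $\alpha=u^Nw^N\gamma$. Now every entry of the presentation is a fixed polynomial in the variables of $S'$ and their $N$-th powers. This defines $\Theta'$.
\end{proof}

For $d\geq4$ write $d-2=c+3p$ with $c\in\{2,3,4\}$ and $p\geq0$, and put $\tau_d=c\,3^p$. Then $\tau_d\geq3^{d/3-1}$.

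\begin{Proposition}\label{pair}
Let $d\geq4$. There is a constant $C$ such that for every $N\geq1$ there are a complete Cohen-Macaulay local $K$-algebra $(A_0,\mm)$ of dimension $d$ and maximal Cohen-Macaulay $A_0$-modules $M,M'$ with the following properties. The multiplicities of $A_0$, $M$ and $M'$ are at most $CN$. The Hilbert-Samuel polynomials of $M$ and $M'$ differ by a constant which is at least $N^{\tau_d}/5$.
\end{Proposition}

\begin{proof}
Put $N'=N^{3^p}$ and
$$\Lambda=K[y_1,\dots,y_{c+1}]/(y_1^{N'},\dots,y_{c+1}^{N'}).$$
Applying Lemma \ref{cube} $p$ times, we find a template $\Theta$ in $c+1+3p=d-1$ variables, independent of $N$, with $\Lambda\subseteq E_\Theta(N)$. Homogenize all entries of the presentation of $E_\Theta(N)$ to a common degree $D\geq1$, where $D=O(N)$. This gives a graded module $E$ over $P=K[y_0,\dots,y_{d-1}]$, generated in degree $0$, whose dehomogenization at $y_0$ is $E_\Theta(N)$.

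Let $\pp=(y_1,\dots,y_{d-1})$. Choose a linear form $f\in\pp$ outside all associated primes of $E$ that do not contain $\pp$. Choose a linear form $f'$ outside all associated primes other than $P_+$. Then $0:_Ef'$ has finite length. The module $0:_Ef$ is supported in $V(\pp)$, so its Hilbert polynomial is the constant $\lambda=\dim_K(0:_{E_\Theta(N)}f)$. Consequently the Hilbert polynomials of $E/fE$ and $E/f'E$ differ by $\lambda$. Since $f^{(c+1)N'}\Lambda=0$,
$$\lambda\geq\dim_K(0:_\Lambda f)\geq\frac{(N')^{c+1}}{(c+1)N'}\geq\frac{N^{\tau_d}}5 .$$

Write $E/fE=P^a/(g_1,\dots,g_h)$, where the $g_l$ are the relations of $E$ followed by $f$ times the basis vectors. Let $D_l\in\{D,1\}$ be the degree of $g_l$. The numbers $a$ and $h$ do not depend on $N$. Let $(\hat P,\nn)$ be the completion of $P$ at $P_+$, and let $A_0=\hat P[Z]/(Z^{D+2})$. The free $\hat P$-module
$$M=\hat P^a\oplus\bigoplus_{l=1}^h\bigoplus_{i=0}^{D_l}\hat P\epsilon_{l,i}$$
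becomes a maximal Cohen-Macaulay $A_0$-module if we set
$$Z\epsilon_{l,i}=\epsilon_{l,i+1}\quad(i<D_l),\qquad Z\epsilon_{l,D_l}=g_l,\qquad Z\hat P^a=0 .$$
It is generated by $\hat P^a$ and the $\epsilon_{l,0}$. So for $n\geq D$,
$$\mm^{n+1}M=\Big(\nn^{n+1}\hat P^a+\sum_l\nn^{n-D_l}g_l\Big)\oplus\bigoplus_{l,i}\nn^{n+1-i}\epsilon_{l,i},$$
and therefore
$$\ell(M/\mm^{n+1}M)=a\binom{n-1+d}d+\dim_K(E/fE)_n+\sum_{l,i}\binom{n-i+d}d .$$
In particular $e_0(\mm,M)=a+\sum_l(D_l+1)=O(N)$, while $A_0$ has multiplicity $D+2$. Define $M'$ in the same way using $f'$. In the length formula only the middle term changes, and for large $n$ it changes by $\lambda$.
\end{proof}

\begin{Corollary}\label{CMring}
For each $d\geq4$ there is $\varepsilon>0$ such that
$$|e_d(\mm,A)|\geq\varepsilon\,e_0(\mm,A)^{\tau_d}$$
for some $d$-dimensional Cohen-Macaulay local $K$-algebras $(A,\mm)$ of arbitrarily large multiplicity.
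\end{Corollary}

\begin{proof}
The idealization $A_0\ltimes M$ is Cohen-Macaulay. Its Hilbert-Samuel function is $\ell(A_0/\mm^{n+1})+\ell(M/\mm^nM)$, and likewise for $M'$. Both rings have multiplicity at most $2CN$, and one of them has $|e_d|\geq N^{\tau_d}/10$. By Theorem \ref{main}, its multiplicity tends to infinity with $N$.
\end{proof}

Finally we combine these modules with the rings (\ref{lex}).

\begin{Theorem}\label{lower}
Let $s\geq0$ and $1\le k\le t$, and put $\kappa=\max\{k+1,3^{k/3-1}\}$. There is $\varepsilon>0$ such that for every large integer $\xi$ there is a module $M$ of dimension $s+t$ and depth $t$ over a power series ring over $K$ with
$$e_0=\xi,\qquad e_1=\dots=e_s=0,\qquad|e_{s+k}|\geq\varepsilon\,\xi^{2^s\kappa}.$$
\end{Theorem}

\begin{proof}
Define $b_0,\dots,b_s$ by (\ref{defb}) from $r=0$ and the prescribed $e_0,\dots,e_s$. By induction, $b_j$ is a polynomial in $\xi$ with leading term $2(\xi/2)^{2^j}$. Indeed, for $j\geq1$ the term $T_{j-1,j}$ has the same leading term as $b_{j-1}^2/2$, while $T_{i,j}$ has degree $2^i(j-i+1)<2^j$ for $i\le j-2$. Thus $0<b_0<\dots<b_s$ for large $\xi$.

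The ring $L=L(b_0,\dots,b_s)$ has dimension $s+t$, depth $t$ and the prescribed first coefficients. As $\xi\to\infty$,
$$e_{s+k}(\mm,L)=\sum_{i=0}^s(-1)^iT_{i,s+k}\sim(-1)^s\frac{b_s^{k+1}}{(k+1)!},$$
because $2^i(s+k-i+1)<2^s(k+1)$ for $i<s$. This settles the case $\kappa=k+1$.

Otherwise $k\geq4$ and $\kappa\le\tau_k$. Apply Proposition \ref{pair} in dimension $k$ with $N=\lfloor(b_s-b_{s-1})/C\rfloor$. Adjoin $t-k$ power series variables to both modules; this does not change their polynomials $Q$. Then add to both the same number of copies of a $t$-dimensional regular local ring. We obtain Cohen-Macaulay modules $F,F'$ of dimension $t$ and multiplicity $b_s-b_{s-1}$ whose $k$-th Hilbert coefficients differ by at least $N^{\tau_k}/5$.

Regard $(L/\mu_sL)\oplus F$ as a module over one power series ring, each summand being annihilated by the variables of the other. It has dimension $s+t$ and depth $t$, and its polynomial $Q$ is
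$$\Phi_{s-1}+(1-z)^sQ_F\equiv\Phi_s\pmod{(1-z)^{s+1}}.$$
The same holds for $F'$. So both direct sums have the prescribed $e_0,\dots,e_s$, and one of them has $|e_{s+k}|\geq N^{\tau_k}/10$. Since $N$ is of order $\xi^{2^s}$, the theorem follows.
\end{proof}

\begin{Remark}
Let $\gamma(s,k)$ be the infimum of the exponents $\gamma$ such that $e_{s+k}=O(\omega^\gamma)$ for all good filtrations, over rings containing a field, on modules with $\dim M-\depth M=s$ and $\depth M\geq k$. Theorems \ref{equi} and \ref{lower} give
$$\gamma(s,1)=2^{s+1},\qquad\gamma(s,2)=3\cdot2^s,\qquad 3^{k/3-1}\le\frac{\gamma(s,k)}{2^s}\le2\cdot3^{(k-1)/2}.$$
We leave open the exact value of $\gamma(s,k)$ for $k\geq3$, and whether Theorem \ref{equi} holds for rings that contain no field.
\end{Remark}

\end{document}
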